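\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the kernel formula for the $2\times k$-periodic Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Berggren's double integral formula for the correlation kernel of the Aztec diamond with $2\times k$-periodic weights. The Eynard--Mehta theorem expresses the kernel through a finite block Toeplitz system of linear equations. We write down the solution of this system, as the principal part of a meromorphic function times a matrix polynomial, and we verify it by checking that two singularities are removable. The argument is exact for finitely many paths. It uses no Wiener--Hopf factorization, no orthogonal polynomials, no Riemann--Hilbert problem and no regularization of the weights.
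\end{abstract}

\section{Introduction}

\subsection{The periodic Aztec diamond and its paths}\label{sec:model}

Fix an integer $k\geq1$ and an even integer $N\geq 2$, and put $M=kN/2$. Choose positive weights $\alpha_\ell,\beta_\ell,\gamma_\ell$ that are $k$-periodic in $\ell$, and define
\[
\phi_{2\ell-1}(z)=\begin{pmatrix}\gamma_\ell&\alpha_\ell z^{-1}\\ \alpha_\ell^{-1}&\gamma_\ell^{-1}\end{pmatrix},
\qquad
\phi_{2\ell}(z)=\frac{1}{1-z^{-1}}\begin{pmatrix}1&\beta_\ell z^{-1}\\ \beta_\ell^{-1}&1\end{pmatrix},
\]
and $\Phi=\phi_1\phi_2\cdots\phi_{2k}$. We write $[z^x]\phi$ for the coefficient of $z^x$ in the Laurent expansion of $\phi$ in $|z|>1$. The rows and columns of $2\times2$ matrices are labelled by $0$ and $1$. The block Toeplitz matrix with symbol $\phi$ is
\begin{equation}\label{eq:toeplitz}
T_\phi(2x+r,2y+s)=\bigl([z^{y-x}]\phi\bigr)_{rs},\qquad x,y\in\ZZ,\quad r,s\in\{0,1\}.
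\end{equation}

Take any $n\geq M$ and let
\[
A=\{-2n,\dots,-1\},\qquad B=\{-2n-2M,\dots,-2M-1\}.
\]
The model is the probability measure
\begin{equation}\label{eq:measure}
\frac1Z\prod_{t=1}^{2kN}\det\bigl(T_{\phi_t}(u,u')\bigr)_{u\in U_{t-1},\,u'\in U_t}
\end{equation}
on sequences $A=U_0,U_1,\dots,U_{2kN}=B$ of subsets of $\ZZ$ with $2n$ elements. It is the law of $2n$ non-intersecting weighted paths from $A$ to $B$. We have $Z>0$, since all paths may descend one unit at each odd step and stay level at each even step.

The points at heights $-kN,\dots,-1$ describe a random domino tiling of the Aztec diamond of size $kN$ with doubly periodic weights, see \cite[Section 1.1]{Ber}. Our heights are those of that paper minus $2n$, which is the shift made there to state the kernel. The $2\times k$-periodic Aztec diamond of \cite{DS} is the special case $\gamma_\ell=1$, $\alpha_1\cdots\alpha_k=\beta_1\cdots\beta_k$. We do not assume these relations.

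\subsection{The correlation kernel}

The only result from the literature that our proof needs is the Eynard--Mehta theorem \cite{EM}, in the form of \cite[Lemma 1.3 and Theorem 1.4]{BR}. Let $W_1,\dots,W_L$ be matrices indexed by a finite ordered set $X$, and put $W_{s,t}=W_{s+1}\cdots W_t$. Give each sequence $A=U_0,U_1,\dots,U_L=B$ of subsets of $X$ of equal size the weight $\prod_t\det W_t|_{U_{t-1}\times U_t}$, and suppose that the total weight is non-zero. The theorem says that $G=W_{0,L}|_{A\times B}$ is invertible, and that under the normalized weights
\[
\mathbb P\bigl(u_1\in U_{t_1},\dots,u_d\in U_{t_d}\bigr)=\det\bigl(K(t_p,u_p;t_q,u_q)\bigr)_{p,q=1}^d
\]
for distinct points $(t_p,u_p)$ with $0<t_p<L$, where
\begin{equation}\label{eq:EM}
K(t,u;t',u')=-\one_{t>t'}W_{t',t}(u',u)+\sum_{a\in A,\,b\in B}W_{t',L}(u',b)\,G^{-1}(b,a)\,W_{0,t}(a,u).
\end{equation}

Each $\phi_t$ is analytic and lower triangular at infinity, so $T_{\phi_t}(u,u')=0$ for $u'>u$. Hence \eqref{eq:measure} is carried by the finite interval $X=\{-2n-2M,\dots,-1\}$, and the rule $T_\phi T_\psi=T_{\phi\psi}$ for these symbols survives restriction to $X$. The theorem therefore applies with $L=2kN$ and $W_t=T_{\phi_t}|_{X\times X}$, and
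\begin{equation}\label{eq:W}
W_{2km',2km}=T_{\Phi^{m-m'}}|_{X\times X},\qquad 0\leq m'<m\leq N.
\end{equation}
From now on $K$ denotes the resulting correlation kernel.

Let $\Omega=\CC\setminus(-\infty,0]$. For $z\in\Omega\setminus\{1\}$ the eigenvalues of $\Phi(z)$ have different moduli (Lemma \ref{lem:eigenvalues}), and we order them so that $|\rho_2(z)|<|\rho_1(z)|$. If $\Phi=E\diag(\rho_1,\rho_2)E^{-1}$, then
\[
\Pi=E\begin{pmatrix}1&0\\0&0\end{pmatrix}E^{-1}
\]
is the spectral projection that belongs to $\rho_1$. We prove the following theorem, which is \cite[Theorem 1.1]{Ber}.

\begin{theorem}[Berggren]\label{thm:kernel}
Let $n\geq kN/2$, and let $m,m',\xi,\xi'$ be integers with $0<m,m'<N$ and $-kN/2\leq\xi,\xi'\leq-1$. For $i,j\in\{0,1\}$, the value $K(2km,2\xi+i;2km',2\xi'+j)$ is the entry in row $j$ and column $i$ of
\begin{multline}\label{eq:kernel}
-\frac{\one_{m>m'}}{2\pi\i}\oint_{\Gamma_{0,1}}\Phi(z)^{m-m'}z^{\xi'-\xi}\frac{\d z}{z}\\
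+\frac{1}{(2\pi\i)^2}\oint_{\Gamma_1}\oint_{\Gamma_{0,1}}\frac{w^{\xi'}}{z^{\xi+1}}
\frac{(1-z^{-1})^{\frac{kN}2}}{(1-w^{-1})^{\frac{kN}2}}\,
\rho_1(w)^{\frac N2-m'}\Pi(w)\Phi(z)^{m-\frac N2}\frac{\d z\d w}{z-w}.
\end{multline}
The variable $w$ runs over any simple closed curve $\Gamma_1\subset\Omega$ enclosing $1$, and $z$ over any simple closed curve $\Gamma_{0,1}$ enclosing $0$ and $\Gamma_1$. Both are positively oriented.
\end{theorem}

A simple closed curve that encloses $1$ but not $0$ and meets the real axis only twice lies in $\Omega$, so the contours of \cite{Ber} are included. The labels $i$ and $j$ are placed as \eqref{eq:toeplitz} requires. The appendix explains a misprint on this point in the arXiv version of \cite{Ber}.

\subsection{Previous results}

For the Aztec diamond without periodic structure, double integral formulas were obtained by Johansson \cite{J05} from the Wiener--Hopf factorization of a scalar symbol. The two-periodic case was solved by Chhita and Young \cite{CY} and Chhita and Johansson \cite{CJ} through the inverse Kasteleyn matrix. Duits and Kuijlaars \cite{DK} found the two-periodic case of \eqref{eq:kernel} by solving a Riemann--Hilbert problem for matrix-valued orthogonal polynomials. Berggren and Duits \cite[Theorem 3.1]{BD} then expressed the limit $n\to\infty$ of the kernel, for a large class of symbols, through a matrix Wiener--Hopf factorization.

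The proof of Theorem \ref{thm:kernel} in \cite[Section 9]{Ber} rests on that result. It cannot be applied directly, because $\Phi$ and $\Phi^{-1}$ have a common pole at $z=1$. The two poles are therefore pulled apart with an extra parameter, the deformed symbol is factorized by repeatedly switching its factors, and the parameter is removed after a contour deformation.

Later work has simplified or extended parts of this route. Chhita and Duits \cite{CD} gave a more direct proof of the theorem of \cite{BD} by means of an approximate inverse of $G$. Kuijlaars and Piorkowski \cite{KP} rederived it for the Aztec diamond by solving the Riemann--Hilbert problem exactly, given a factorization on a contour that separates the poles of the symbol from those of its inverse. Berggren and Borodin \cite{BB} treated general periods. The extra parameter and the factorization are still used in Shea's recent work \cite{Shea} on split weightings.

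A second route is to guess the inverse Kasteleyn matrix and check the guess, as Chhita, Johansson and Young \cite{CJY} did for one-periodic weights. Boutillier and de Tili\`ere \cite{BdT} obtained this inverse for Fock's weights, in terms of theta functions and prime forms; see also \cite{BBG}. Their formula is much more general than \eqref{eq:kernel}. To recover \eqref{eq:kernel} from it, one must first put the weights in Fock's form and then translate back to $\Phi$ and to paths.

Our proof is also a verification of a known answer, and it borrows from these papers. The matrix $R_-$ of Section \ref{sec:proof} is the inverse of a limiting Wiener--Hopf factor in \cite{Ber}, and the splitting of $\Phi$ by its spectral projections comes from \cite{DK,BD,Ber}. The closest precedent for Lemma \ref{lem:key} is \cite[Sections 2.1--2.2]{KP}, where matrix polynomials cancel the poles of the weight, and where one orthogonal polynomial is a Cauchy transform times another. Our contribution is the observation that such an expression solves the Eynard--Mehta system itself, with the two poles left on top of each other.

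\subsection{An overview of the paper}

Formula \eqref{eq:EM} does not require all of $G^{-1}$. For each $(t',u')$ it only requires the solution $v$ of one system $vG=W_{t',L}(u',\cdot)|_B$. In terms of generating functions, it suffices to find a polynomial $V$ in $z^{-1}$, of degree at most $M$ and without constant term, for which $V\Phi^N-z^{\xi'}\Phi^{N-m'}$ has no pole at $z=1$. This is a local condition at a single point, and it can be met by taking a principal part.

Section \ref{sec:eigenvalues} contains the facts about $\Phi$ that we need. In Section \ref{sec:proof} we write down $V$ and prove the theorem. The asymptotic results of \cite{Ber} are deduced there from Theorem \ref{thm:kernel}, and we do not revisit them.

\section{The symbol and its eigenvalues}\label{sec:eigenvalues}

\begin{lemma}\label{lem:eigenvalues}
\leavevmode
\begin{enumerate}
\item[\rm(i)] We have $\det\Phi=1$. Both $\Phi$ and $\Phi^{-1}$ are analytic on the Riemann sphere, except for a pole of order at most $k$ at $z=1$.
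\item[\rm(ii)] The eigenvalues of $\Phi$ have different moduli on $\Omega\setminus\{1\}$. The functions $\Pi$ and $\rho_2=1/\rho_1$ are analytic there and extend analytically to $z=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Psi=(1-z^{-1})^k\Phi$ is a product of $2k$ factors of the form
\[
\begin{pmatrix}a&bz^{-1}\\ b^{-1}&a^{-1}\end{pmatrix},\qquad a,b>0,
\]
each with determinant $1-z^{-1}$. Thus $\det\Phi=1$. A product of two such factors has degree at most one in $z^{-1}$, so $z^k\Psi=(z-1)^k\Phi$ is a polynomial of degree at most $k$. This proves (i) for $\Phi$, and hence for its adjugate $\Phi^{-1}$.

For (ii), let $z\in\Omega$ and write $z^{-1}=\zeta^2$ with $\re\zeta>0$. Conjugation by $\diag(1,\zeta)$ turns the factor above into
$C=\left(\begin{smallmatrix}a&b\zeta\\ b^{-1}\zeta&a^{-1}\end{smallmatrix}\right)$.
For a column vector $e=(x,y)^T\in\CC^2$ put $q(e)=\re(\bar xy)$. Since $\frac ab|x|^2+\frac ba|y|^2\geq2q(e)$,
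\[
q(Ce)=(1+|\zeta|^2)\,q(e)+(\re\zeta)\Bigl(\frac ab|x|^2+\frac ba|y|^2\Bigr)\geq|1+\zeta|^2q(e).
\]
Iterating from $e=(1,1)^T$ and using $q(e)\leq\|e\|^2$ shows that the spectral radius of $\Psi(z)$ is at least $|1+\zeta|^{2k}$. As $\det\Psi(z)=(1-\zeta^2)^{2k}$, the eigenvalues of $\Psi(z)$ satisfy
\[
|\lambda_2|\leq|1-\zeta|^{2k}<|1+\zeta|^{2k}\leq|\lambda_1|
\]
throughout $\Omega$, including at $z=1$. Hence $\lambda_1$ and $\lambda_2$ are analytic in $\Omega$, and so are $\Pi=(\Psi-\lambda_2I)/(\lambda_1-\lambda_2)$ and $\rho_2=(1-z^{-1})^k/\lambda_1$.
\end{proof}

\begin{remark}
The estimate on $q$ serves only to allow every contour $\Gamma_1\subset\Omega$. For a small circle around $1$ it is enough to note that $\det\Psi(1)=0<\Tr\Psi(1)$. The estimate is a variant, with a Hermitian form, of the invariant cone argument of Br\"and\'en in \cite[Lemma 3.1]{Ber}.
\end{remark}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:proof}

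Fix $0<m'<N$ and $-M\leq\xi'\leq-1$, and put
\[
R_\pm(z)=(1-z^{-1})^M\Phi(z)^{\pm N/2},\qquad
f(z)=\frac{z^{\xi'}\rho_1(z)^{N/2-m'}}{(1-z^{-1})^M}\,\Pi(z).
\]
By Lemma \ref{lem:eigenvalues}(i), the only possible singularity of $R_\pm$ on the Riemann sphere is a pole of order at most $M$ at $0$. By Lemma \ref{lem:eigenvalues}(ii), $f$ is analytic in $\Omega$ apart from a pole at $1$. Let $S$ be the principal part of $f$ at $1$. Thus $S$ is a polynomial in $(z-1)^{-1}$ without constant term, and $h=S-f$ is analytic in $\Omega$. Define
\[
V=SR_-.
\]

\begin{lemma}\label{lem:key}
There are constant matrices $V_x$ such that $V(z)=\sum_{x=-M}^{-1}V_xz^x$, and
\begin{equation}\label{eq:key}
[z^y]\bigl(V\Phi^N\bigr)=[z^y]\bigl(z^{\xi'}\Phi^{N-m'}\bigr)\qquad\text{for all }y<-M.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=V\Phi^N-z^{\xi'}\Phi^{N-m'}=SR_+-z^{\xi'}\Phi^{N-m'}$. The functions $V$ and $D$ are rational, with no finite poles other than $0$ and $1$. Their poles at $0$ have order at most $M$, because $\xi'\geq-M$.

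Near $z=1$ we substitute $S=f+h$ and use $\Pi\Phi=\rho_1\Pi$, $(I-\Pi)\Phi=\rho_2(I-\Pi)$ and $\rho_1\rho_2=1$. This gives $fR_-=z^{\xi'}\rho_2^{m'}\Pi$ and $fR_+=z^{\xi'}\Pi\Phi^{N-m'}$, so
\[
V=hR_-+z^{\xi'}\rho_2^{m'}\Pi,\qquad
D=hR_+-z^{\xi'}\rho_2^{N-m'}(I-\Pi).
\]
Every factor on the right-hand sides is analytic at $1$. Hence $z^MV$ and $z^MD$ are polynomials. For $D$ this is \eqref{eq:key}. For $V$ it gives the stated form, because $V(\infty)=S(\infty)R_-(\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $u'=2\xi'+j$. Define a row vector $v$ by $v(2x+r)=(V_x)_{jr}$ for $-M\leq x\leq-1$, and $v=0$ elsewhere. It is supported in $A$, since $n\geq M$. By \eqref{eq:toeplitz}, for every power $\phi$ of $\Phi$,
\begin{equation}\label{eq:dictionary}
(vT_\phi)(2y+s)=\bigl([z^y]\,V\phi\bigr)_{js},\qquad
T_\phi(u',2y+s)=\bigl([z^y]\,z^{\xi'}\phi\bigr)_{js}.
\end{equation}
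Every point of $B$ has the form $2y+s$ with $y<-M$. So \eqref{eq:W}, \eqref{eq:key} and \eqref{eq:dictionary} give $(vG)(b)=W_{2km',L}(u',b)$ for all $b\in B$. Equivalently,
\[
\sum_{b\in B}W_{2km',L}(u',b)\,G^{-1}(b,a)=v(a),\qquad a\in A.
\]
The double sum in \eqref{eq:EM} therefore equals $(vT_{\Phi^m})(2\xi+i)$. Using \eqref{eq:dictionary} again, we obtain
\begin{equation}\label{eq:coefficient}
K(2km,2\xi+i;2km',2\xi'+j)=\Bigl([z^\xi]\bigl(-\one_{m>m'}z^{\xi'}\Phi^{m-m'}+SR_-\Phi^m\bigr)\Bigr)_{ji}.
\end{equation}

It remains to write this with integrals. For a rational function $g$ with no finite poles other than $0$ and $1$, and for $z$ outside $\Gamma_1$, Cauchy's formula gives
\[
[z^\xi]g=\frac1{2\pi\i}\oint_{\Gamma_{0,1}}g(z)\frac{\d z}{z^{\xi+1}},
\qquad
S(z)=\frac1{2\pi\i}\oint_{\Gamma_1}\frac{f(w)\d w}{z-w}.
\]
Inserting these and $R_-\Phi^m=(1-z^{-1})^M\Phi^{m-N/2}$ into \eqref{eq:coefficient} yields \eqref{eq:kernel}.
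\end{proof}

\appendix

\section{The labelling of the entries}

In the arXiv version of \cite[Theorem 1.1]{Ber}, the matrix \eqref{eq:kernel} is written as
\[
\bigl[K(2km,2\xi+i;2km',2\xi'+j)\bigr]_{i,j=0}^1.
\]
Here $j$ has to be read as the row index, as in Theorem \ref{thm:kernel}. This is the labelling in the formula that is quoted at the start of \cite[Section 9]{Ber} and from which the theorem is derived there.

The other reading does not give a correlation kernel. Take $k=1$, $N=4$, $m=m'=1$ and all weights equal to $1$. Evaluating the residues in \eqref{eq:kernel}, with block rows $\xi'=-2,-1$ and block columns $\xi=-2,-1$, gives
\[
\frac18\left(\begin{array}{rr|rr}7&3&-3&1\\1&5&3&-1\\\hline-1&3&5&1\\1&-3&3&7\end{array}\right).
\]
With our labelling, the probability that the heights $-4$ and $-1$ are both vacant is $(1-1)/64=0$. If each block were transposed, it would be $(1-9)/64<0$.

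\begin{thebibliography}{99}

\bibitem{Ber} T. Berggren, Domino tilings of the Aztec diamond with doubly periodic weightings, \emph{Ann. Probab.} 49 (2021), 1965--2011. We follow the numbering of arXiv:1911.01250.

\bibitem{BB} T. Berggren and A. Borodin, Geometry of the doubly periodic Aztec dimer model, arXiv:2306.07482.

\bibitem{BBG} T. Berggren, A. Borodin and T. George, Dimer models on astroidal zig-zag graphs, arXiv:2605.03896.

\bibitem{BD} T. Berggren and M. Duits, Correlation functions for determinantal processes defined by infinite block Toeplitz minors, \emph{Adv. Math.} 356 (2019), 106766.

\bibitem{BR} A. Borodin and E. M. Rains, Eynard--Mehta theorem, Schur process, and their Pfaffian analogs, \emph{J. Stat. Phys.} 121 (2005), 291--317; arXiv:math-ph/0409059.

\bibitem{BdT} C. Boutillier and B. de Tili\`ere, Fock's dimer model on the Aztec diamond, arXiv:2405.20284.

\bibitem{CD} S. Chhita and M. Duits, On the domino shuffle and matrix refactorizations, arXiv:2208.01344.

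\bibitem{CJ} S. Chhita and K. Johansson, Domino statistics of the two-periodic Aztec diamond, \emph{Adv. Math.} 294 (2016), 37--149.

\bibitem{CJY} S. Chhita, K. Johansson and B. Young, Asymptotic domino statistics in the Aztec diamond, \emph{Ann. Appl. Probab.} 25 (2015), 1232--1278.

\bibitem{CY} S. Chhita and B. Young, Coupling functions for domino tilings of Aztec diamonds, \emph{Adv. Math.} 259 (2014), 173--251.

\bibitem{DS} P. Di Francesco and R. Soto-Garrido, Arctic curves of the octahedron equation, \emph{J. Phys. A} 47 (2014), 285204.

\bibitem{DK} M. Duits and A. B. J. Kuijlaars, The two-periodic Aztec diamond and matrix valued orthogonal polynomials, \emph{J. Eur. Math. Soc.} 23 (2021), 1075--1131.

\bibitem{EM} B. Eynard and M. L. Mehta, Matrices coupled in a chain. I. Eigenvalue correlations, \emph{J. Phys. A} 31 (1998), 4449--4456.

\bibitem{J05} K. Johansson, The arctic circle boundary and the Airy process, \emph{Ann. Probab.} 33 (2005), 1--30.

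\bibitem{KP} A. B. J. Kuijlaars and M. Piorkowski, Wiener--Hopf factorizations and matrix-valued orthogonal polynomials, arXiv:2402.07706.

\bibitem{Shea} M. Shea, The $t$-split two-periodic Aztec diamond model, arXiv:2606.19507.

\end{thebibliography}

\end{document}
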